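\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quotient Space Quantum Codes Beyond the Gilbert--Varshamov and Feng--Ling--Xing Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quotient space quantum code is built from a self-orthogonal space and a set of cosets of its dual. We construct both from algebraic curves and obtain two new lower bounds on the rate $R$ of $q$-ary quantum codes of relative distance $\delta$. For every non-prime prime power $q\ge8$ and an explicit range of $\delta$, we prove $R\ge1-2\delta-2/(q-1)+\log_q(1+q^{-6})$. The loss $2/(q-1)$ replaces a loss of at least $2/(\sqrt q-1)$ in the Feng--Ling--Xing bound. A second construction improves that bound for every prime power $q$ and every $\delta$, and nearly halves its loss for large $q$. The quantum Gilbert--Varshamov bound is exceeded by an exponential factor for every prime power $q\ge16$, whereas the Feng--Ling--Xing bound exceeds it for squares $q\ge361$.
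\end{abstract}
\maketitle

\textit{Introduction.}---A quantum code $((n,K,d))_q$ is a $K$-dimensional subspace of $(\mathbb C^q)^{\otimes n}$ that detects all errors on fewer than $d$ qudits. Additive codes $[[n,k,d]]_q$, with $K=q^k$, take one invariant subspace of a stabilizer \cite{CRSS,AK}. Union stabilizer and codeword stabilized codes take several \cite{GR,CWS}. Xia \cite{Xia} describes all of these as quotient space quantum codes (QSQCs). The subspaces are labelled by cosets, and a set of $L$ well-separated cosets, called a quotient space code (QSC), multiplies the dimension by $L$. The main theorem of \cite{Xia} tests a given stabilizer and a given QSC. It leaves open how to choose them well when $n$ is large.

Let $R_q(\delta)$ be the supremum of the limiting rates $n^{-1}\log_qK$ of sequences of codes with $n\to\infty$ and $\liminf d/n\ge\delta$. There are two benchmarks. The first is the quantum Gilbert--Varshamov (GV) rate \cite{AK,FM}
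\begin{equation}
R_{\rm GV}=1-\delta\log_q(q^2-1)-H(\delta)/\log_2q,
\end{equation}
where $H$ is the binary entropy. The greedy bound of \cite{Xia} gives this rate when its quotient ball is estimated by the number of errors. The recent refinement of Yuan and Zhu \cite{YZ} multiplies $K$ by $\Theta(n)$, which leaves the rate unchanged. The second benchmark is due to Feng, Ling and Xing \cite{FLX}:
\begin{equation}\label{eq:FLX}
R_{\rm FLX}=1-2\delta-\frac{2}{A(q)}+\log_q(1+q^{-3}).
\end{equation}
Here $A(q)>0$ is Ihara's constant, the upper limit of the number of rational points per unit genus of curves over $\F_q$. The Drinfeld--Vl\u{a}du\c{t} bound is $A(q)\le\sqrt q-1$, with equality for squares. The rate \eqref{eq:FLX} exceeds $R_{\rm GV}$ on an interval for squares $q\ge19^2$; see also \cite{Nie}.

This paper improves both benchmarks. For $q=p^r$ with $p$ prime, put
\begin{equation}
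\delta_q=\frac{q-2p-1}{(p+1)(q-1)}.
\end{equation}
For $0<\delta<\delta_q-10q^{-6}$, Theorem~\ref{thm:main} gives QSQCs showing that
\begin{equation}\label{eq:main}
R_q(\delta)\ge1-2\delta-\frac{2}{q-1}+\log_q(1+q^{-6}).
\end{equation}
The gain comes from using curves over $\F_{q^2}$, which have many more points, for qudits of dimension $q$. Whenever the right side is positive, Theorem~\ref{thm:all} gives
\begin{equation}\label{eq:all}
R_q(\delta)\ge1-2\delta-\frac{\theta_q}{A(q)},
\end{equation}
where $\theta_q=1+(\sqrt q-1)\log_q\frac{q}{q-1}$ is less than $1.6$ and tends to $1$. Theorem~\ref{thm:GV} deduces that $R_{\rm GV}$ is not optimal for any prime power $q\ge16$.

In genus zero, our first construction gives quantum MDS codes with $d>q+1$. Such codes were recently obtained in \cite{MDS}, and we claim no novelty for them. We discuss this and the other sources of our methods at the end of the paper.

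\textit{Preparation.}---Throughout, the parameter $d$ is a lower bound on the distance. The Pauli operators on $\mathbb C^q=(\mathbb C^p)^{\otimes r}$, taken modulo phases, form an $\F_p$-space of size $q^2$. Their commutators define a nondegenerate alternating form, and all such forms on a space of this size are isometric. We may therefore label the Pauli operators of one qudit by \emph{any} $\F_p$-space $U$ of size $q^2$ with a nondegenerate alternating form $\omega$.

For $x,y\in V=U^n$, let $(x,y)_s=\sum_i\omega(x_i,y_i)$. The corresponding operators satisfy
\begin{equation}\label{eq:comm}
E(x)E(y)=e^{2\pi\mathrm i(x,y)_s/p}E(y)E(x).
\end{equation}
The weight of $E(x)$ is the number of nonzero $x_i$, and distances in $V$ refer to this weight. We write $C_s^\perp$ for the dual of $C$ under $(\cdot,\cdot)_s$, $C^\perp$ for the Euclidean dual of a linear code, and $\Tr$ for the trace to $\F_p$.

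For function fields we follow \cite{Sti}. The genus is $g$, and $\LL(G)=\{f:(f)+G\ge0\}\cup\{0\}$. The Riemann--Roch theorem gives $\dim\LL(G)\ge\deg G+1-g$, with equality if $\deg G\ge2g-1$. Each degree contains exactly $h$ divisor classes, where $h$ is the class number. Every class has a representative avoiding any given finite set of places.

We always let $D=P_1+\dots+P_n$ be a sum of distinct rational places. Call a differential $\eta$ \emph{normalized} if it has a simple pole of residue $1$ at each $P_i$. The residue theorem then gives
\begin{equation}\label{eq:res}
\sum_{i=1}^n\phi(P_i)=0\quad\text{for all }\phi\in\LL((\eta)+D).
\end{equation}

\textit{Invariant Subspaces.}---We need the nondegenerate case of the criterion of \cite{Xia,GR}, in $q$-ary form.

\begin{prp}\label{prp:Q}
Let $C\subseteq C_s^\perp$ be an $\F_p$-subspace of $V$. Let $\Omega\subseteq V/C_s^\perp$ consist of $L$ cosets whose union $\Omega_*$ has minimum distance at least $d$. Then there is a QSQC $Q(\Omega)$ with parameters $((n,Lq^n/|C|,d))_q$.
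\end{prp}

\begin{proof}
The operators $E(c)$, $c\in C$, commute. Fix one joint eigenspace $Q([0])$. The eigenvalues on any other differ from those on $Q([0])$ by a character of $C$, and these characters are indexed by $V/C_s^\perp$. By \eqref{eq:comm}, the joint eigenspaces are exactly the spaces $Q([x])=E(x)Q([0])$. They are mutually orthogonal and have dimension $q^n/|C|$.

Put $Q(\Omega)=\bigoplus_{[x]\in\Omega}Q([x])$. If $e\ne0$ has weight less than $d$ and $x\in\Omega_*$, then $x+e\notin\Omega_*$. Hence $E(e)Q(\Omega)\perp Q(\Omega)$, which gives the Knill--Laflamme conditions \cite{KL}.
\end{proof}

\textit{Choice of the Symplectic Form.}---For $U=\F_{q^2}$, the usual form requires a linear code to satisfy $\sum_ia_ib_i^q=0$. A different form lowers the exponent from $q$ to $p$.

\begin{prp}\label{prp:T}
Let $C\subseteq\F_{q^2}^n$ be a linear code of dimension $\kappa$ with $\sum_ia_ib_i^p=0$ for all $a,b\in C$. If a union of $L$ cosets of $C^\perp$ has minimum distance at least $d$, then there is a QSQC $((n,q^{n-2\kappa}L,d))_q$.
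\end{prp}

\begin{proof}
Let $\gamma$ generate $\F_{q^2}^*$. Since $p+1$ divides $q^2-1$, $\gamma$ is not a $(p+1)$th power. Define the alternating $\F_p$-bilinear form
\begin{equation}\label{eq:omega}
\omega(a,b)=\Tr\big(\gamma(ab^p-a^pb)\big)=\Tr\big(a\,T(b)\big),
\end{equation}
where $T(b)=\gamma b^p-(\gamma b)^{1/p}$.

Suppose $T(b)=0$ with $b\ne0$. Then $\gamma^pb^{p^2}=\gamma b$, so $(\gamma b^{p+1})^{p-1}=1$ and $\gamma b^{p+1}\in\F_p^*$. Every element of $\F_p^*$ is a norm from $\F_{p^2}\subseteq\F_{q^2}$, hence a $(p+1)$th power. This contradicts the choice of $\gamma$. Thus $T$ is an additive bijection and $\omega$ is nondegenerate.

The hypothesis on $C$ gives $C\subseteq C_s^\perp$. Let $T$ act on each coordinate. As $C$ is $\F_{q^2}$-linear, \eqref{eq:omega} gives $C_s^\perp=T^{-1}(C^\perp)$. The map $T^{-1}$ is additive and preserves weights, so it carries the given cosets to a set $\Omega$ satisfying Proposition~\ref{prp:Q}. Finally, $|C|=q^{2\kappa}$.
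\end{proof}

\textit{Quotient Space Codes From Derivatives.}---When $C$ is a space of functions, the quotient $\F_{q^2}^n/C^\perp$ is the space of linear functionals on it. Errors correspond to combinations of values. We take combinations of derivatives as codewords. Define integers $L_w$ by
\begin{equation}\label{eq:Lw}
\sum_{w\ge0}L_wz^w=\left(1+\frac{(q^2-1)z^2}{1-q^2z}\right)^n.
\end{equation}

\begin{prp}\label{prp:J}
In a function field over $\F_{q^2}$, let $G$ be a divisor avoiding $D$, with
\begin{equation}\label{eq:deg}
\deg G=d+2g-2+2w<n
\end{equation}
for integers $d\ge1$ and $w\ge0$. Then $C=\{(f(P_i))_i:f\in\LL(G)\}$ has dimension $d-1+g+2w$, and there are $L_w$ cosets of $C^\perp$ whose union has minimum distance at least $d$.
\end{prp}

\begin{proof}
Evaluation is injective because $\deg G<n$, and Riemann--Roch gives the dimension. We identify $\F_{q^2}^n/C^\perp$ with the dual space of $\LL(G)$, sending $[e]$ to the functional $f\mapsto\sum_ie_if(P_i)$.

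Expand $f=\sum_{j\ge0}f_{ij}t_i^j$ in a fixed local parameter $t_i$ at $P_i$. For a finitely supported array $b=(b_{ij})$ over $\F_{q^2}$, with $1\le i\le n$ and $j\ge1$, put
\[
\lambda_b(f)=\sum_{i,j}b_{ij}f_{ij},\qquad Z_b=\sum_i(m_i+1)P_i.
\]
The second sum runs over the nonzero rows of $b$, and $m_i$ is the largest $j$ with $b_{ij}\ne0$. There are $(q^2-1)q^{2(m-1)}$ possible rows with $m_i=m$. Hence exactly $L_w$ arrays have $\deg Z_b=w$. Take the cosets $\lambda_b$ of these arrays.

Suppose $\lambda_b-\lambda_{b'}=[e]$, where $e$ has weight less than $d$. Put $Z=Z_b+Z_{b'}+\sum_{e_i\ne0}P_i$. Then $\deg(G-Z)\ge2g-1$, so $\LL(G-Z)$ has codimension $\deg Z$ in $\LL(G)$. This space is the common kernel of the $\deg Z$ functionals $f\mapsto f_{ij}$ with $0\le j<v_{P_i}(Z)$. These functionals are therefore independent.

The functional $[e]$ uses only those with $j=0$, and $\lambda_b-\lambda_{b'}$ uses only those with $j\ge1$. Thus $b=b'$ and $e=0$. This shows that the cosets are distinct and that their union has distance at least $d$.
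\end{proof}

\textit{New Codes.}---The first family combines the last two propositions.

\begin{thm}\label{thm:one}
In a function field over $\F_{q^2}$, let $\eta$ be normalized. Let $G$ avoid $D$ and satisfy \eqref{eq:deg} and
\begin{equation}\label{eq:G}
(p+1)G\le(\eta)+D.
\end{equation}
If $L_w>0$, there is a QSQC with parameters
\[
((n,\;q^{\,n-2(d-1)-2g-4w}L_w,\;d))_q.
\]
For $w=0$ it is an additive code $[[n,n-2(d-1)-2g,d]]_q$.
\end{thm}

\begin{proof}
For $f,u\in\LL(G)$, condition \eqref{eq:G} gives $fu^p\in\LL((\eta)+D)$. By \eqref{eq:res}, $\sum_if(P_i)u(P_i)^p=0$. Apply Proposition~\ref{prp:T} to the code and cosets of Proposition~\ref{prp:J}.
\end{proof}

Condition \eqref{eq:G} limits the distance to about $n/(p+1)$. The second family has no such limit. It evaluates pairs of functions over $\F_q$ that are tied together at one place of large degree. A GV argument must exclude $\binom n{d-1}$ error supports separately. Here linearly equivalent supports impose the same condition, so only $h$ conditions remain.

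\begin{thm}\label{thm:two}
In a function field over $\F_q$ of class number $h$, let $B\ge0$ be a divisor of degree $k$ avoiding $D$. If $d\ge1$ and
\begin{equation}\label{eq:h}
h\le(q-1)\,q^{\,n-k-2(d-1)},
\end{equation}
then there is a nondegenerate additive code $[[n,k,d]]_q$.
\end{thm}

\begin{proof}
Put $t=n-d+1$. The exponent in \eqref{eq:h} equals $2t-n-k$ and must be nonnegative, so $1\le t\le n$.

Take a place $Y$ of large degree $m$, outside $D$ and $B$. By weak approximation there is a normalized $\eta$ with a simple pole at $Y$. Choose divisors $G_1,G_2$ avoiding $D$ and $Y$, with
\[
G_1+G_2=(\eta)+D+Y+B,\qquad\deg G_1=\lfloor m/2\rfloor.
\]
The total degree is $2g-2+n+m+k$. Hence for large $m$ both divisors satisfy $t+2g-1\le\deg G_j<m$.

For a divisor $Z$ avoiding $Y$, and $\alpha$ in the residue field $\F_{q^m}$ of $Y$, define
\begin{align*}
M(Z)&=\LL(G_1-Z)\times\LL(G_2-Z),\\
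M_\alpha(Z)&=\{(f,u)\in M(Z):u(Y)=\alpha f(Y)\}.
\end{align*}
The condition at $Y$ consists of $m$ linear equations over $\F_q$. By Riemann--Roch,
\begin{equation}\label{eq:dim}
\dim M_\alpha(Z)\ge n+k-2\deg Z.
\end{equation}

First we find $\alpha$ such that $M_\alpha(Z)=0$ for every such $Z$ of degree $t$. For these $Z$, the dimension of $M(Z)$ is exactly $m+n+k-2t$. Since $\deg(G_j-Z-Y)<0$, no nonzero pair in $M(Z)$ has $f(Y)=u(Y)=0$. A line in $M(Z)$ therefore lies in $M_\alpha(Z)$ for at most one $\alpha$. So fewer than $q^{m+n+k-2t}/(q-1)$ values of $\alpha$ have $M_\alpha(Z)\ne0$.

If $Z'=Z+(\phi)$ also avoids $Y$, then $\phi$ is a unit at $Y$. Multiplication by $\phi$ maps $M_\alpha(Z)$ bijectively onto $M_\alpha(Z')$. Thus the excluded values depend only on the class of $Z$. In total fewer than $hq^{m+n+k-2t}/(q-1)\le q^m$ values are excluded. Fix an $\alpha$ that remains.

Next take $U=\F_q^2$ with $\omega((a,b),(a',b'))=\Tr(ab'-a'b)$. Evaluate pairs at $P_1,\dots,P_n$, and let $C\subseteq N\subseteq V$ be the images of $M_\alpha(B)\subseteq M_\alpha(0)$. A pair in $M_\alpha(0)$ that vanishes at $t$ of the $P_i$ lies in $M_\alpha(Z)$, where $Z$ is their sum, and so it is zero. Hence evaluation is injective and $N$ has distance at least $n-t+1=d$. By \eqref{eq:dim}, $|C|\ge q^{n-k}$ and $|N|\ge q^{n+k}$.

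Finally, let $(f,u)\in M_\alpha(0)$ and $(f',u')\in M_\alpha(B)$. The function $fu'-f'u$ vanishes at $Y$, so it belongs to
\[
\LL(G_1+G_2-B-Y)=\LL((\eta)+D).
\]
By \eqref{eq:res}, $N\subseteq C_s^\perp$. Since $|C||C_s^\perp|=q^{2n}$, we get $N=C_s^\perp$ and $|C|=q^{n-k}$. Apply Proposition~\ref{prp:Q} with $\Omega=\{[0]\}$.
\end{proof}

\textit{New Bounds.}---We use the Garcia--Stichtenoth tower \cite{GS}, in the form $F_j=\F_{q^2}(x_0,\dots,x_j)$ with
\[
x_{i+1}^q-x_{i+1}=\frac{x_i^q}{1-x_i^{q-1}}.
\]
The following facts are proved in \cite[Sec.~7.4]{Sti}.

(i) The degree $[F_j:F_0]$ is $q^j$, and the places $x_0=a$ with $a\in\F_{q^2}\setminus\F_q$ split completely.

(ii) Ramification occurs only above $x_0\in\F_q\cup\{\infty\}$.

(iii) A place with ramification index $e$ over $F_0$ has different exponent $2e-2$.

\begin{thm}\label{thm:main}
For $0<\delta<\delta_q$, additive codes attain the rate $1-2\delta-2/(q-1)$. For $0<\delta<\delta_q-10q^{-6}$, QSQCs attain \eqref{eq:main}.
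\end{thm}

\begin{proof}
Let $D$ be the sum of the $n=(q-1)q^{j+1}$ places of $F_j$ given by (i). Let $S$ be the set of places above $\F_q\cup\{\infty\}$, and let $\sigma$ be the sum of their degrees. By (ii), (iii) and the Hurwitz formula,
\[
2g-2=-2q^j+2\big((q+1)q^j-\sigma\big).
\]
That is, $g=n/(q-1)+1-\sigma$. As $j\to\infty$, the Drinfeld--Vl\u{a}du\c{t} bound over $\F_{q^2}$ gives $g\ge n/(q-1)-o(n)$. Hence $\sigma=o(n)$ and $g/n\to1/(q-1)$.

First we choose the stabilizer. The function
\[
y=\frac{x_0^{q^2}-x_0}{x_0^q-x_0}=(x_0^q-x_0)^{q-1}+1
\]
has zero divisor $D$, so $\eta=dy/y$ is normalized. We have $dy=(x_0^q-x_0)^{q-2}dx_0$, and by (ii) the divisor of $dx_0$ is supported on $S$. Therefore $(\eta)+D$ is supported on $S$. Its degree is $n+2g-2$.

Divide each coefficient of $(\eta)+D$ by $p+1$ and round down. Rounding loses at most $\sigma$ in degree. The resulting divisor $G_0$ avoids $D$, satisfies \eqref{eq:G}, and has
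\[
\frac{\deg G_0}{n}\to\frac{q+1}{(p+1)(q-1)}=\delta_q+\frac2{q-1}.
\]
This limit is less than $1$, because $\delta_q>0$ forces $q>5$.

Let $w=w(n)\ge0$ be integers with $\delta+\limsup2w/n<\delta_q$. For large $j$, subtract from $G_0$ a nonnegative multiple of one place of $S$, whose degree is at most $\sigma$. In this way we obtain $G\le G_0$ satisfying \eqref{eq:deg} with $\delta n\le d\le\delta n+\sigma$. Provided $L_w>0$, Theorem~\ref{thm:one} gives codes of rate
\begin{equation}\label{eq:rate}
1-2\delta-\frac2{q-1}+\frac1n\log_q\big(L_wq^{-4w}\big)-o(1).
\end{equation}
Taking $w=0$ proves the first assertion.

Next we choose the QSC. At $z=q^{-4}$, the right side of \eqref{eq:Lw} equals $(1+q^{-6})^n$. So the numbers $L_wq^{-4w}/(1+q^{-6})^n$ form a probability distribution on $w$. Logarithmic differentiation of \eqref{eq:Lw} gives its mean as
\[
\frac{n}{q^6+1}\Big(2+\frac1{q^2-1}\Big)<\frac52q^{-6}n.
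\]
By Markov's inequality, at least half the mass lies on $w\le5q^{-6}n$. For one such $w$,
\[
L_wq^{-4w}\ge\frac{(1+q^{-6})^n}{2(n+1)}.
\]
This $w$ is allowed when $\delta<\delta_q-10q^{-6}$, and \eqref{eq:rate} then gives \eqref{eq:main}.
\end{proof}

\begin{thm}\label{thm:all}
For every prime power $q$ and $\delta>0$, additive codes attain \eqref{eq:all} whenever its right side is positive. That side is always strictly larger than $R_{\rm FLX}$.
\end{thm}

\begin{proof}
Take function fields over $\F_q$ with $n$ rational places, $g\to\infty$ and $n/g\to A(q)$. Tsfasman \cite{Tsf} proved that every sequence of function fields over $\F_q$ with $g\to\infty$ satisfies
\[
\limsup\frac{\log_qh}{g}\le1+(\sqrt q-1)\log_q\frac q{q-1}=\theta_q.
\]
Put $d=\lceil\delta n\rceil$ and $k=n-2(d-1)-\lceil\log_qh\rceil$. Then \eqref{eq:h} holds, and $\liminf k/n$ is at least the right side of \eqref{eq:all}.

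A place of degree $k$ exists once $2g+1\le q^{(k-1)/2}(\sqrt q-1)$ \cite[Sec.~5.2]{Sti}. This eventually holds, because $k$ grows linearly in $g$. Take that place as $B$ in Theorem~\ref{thm:two}.

For the comparison, $\ln\frac q{q-1}\le\frac1{q-1}$ gives
\[
\theta_q\le1+\frac1{(\sqrt q+1)\ln q}<1.6.
\]
Therefore, for all $q\ge2$,
\begin{equation}\label{eq:margin}
\frac{2-\theta_q}{A(q)}>\frac{0.4}{\sqrt q-1}>\frac{3}{2q^3}+\frac1{2(q+1)}.
\end{equation}
The first term on the right already exceeds $\log_q(1+q^{-3})$.
\end{proof}

Steane enlargement \cite{LLX} can add $\delta/(q+1)$ to the rate of the usual algebraic-geometry quantum codes. The second term in \eqref{eq:margin} covers that gain as well.

\begin{thm}\label{thm:GV}
For every prime power $q\ge16$, there is an interval of $\delta$ on which $R_q(\delta)>\max(R_{\rm GV},0)$. If $q$ is not prime, additive codes suffice.
\end{thm}

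\begin{proof}
For $q'\le q$, an $((n,K,d))_{q'}$ code is also an $((n,K,d))_q$ code. Indeed, embed $\mathbb C^{q'}$ in $\mathbb C^q$ and note that compressing an error to $(\mathbb C^{q'})^{\otimes n}$ does not enlarge its support.

Apply this to the additive codes of Theorem~\ref{thm:main} for $q'$, which have positive rate. Their $q$-ary rate is $R_{\rm GV}+\Delta/\log_2q$, where
\begin{align*}
\Delta={}&H(\delta)-\frac{2\log_2q'}{q'-1}-(1-2\delta)\log_2\frac q{q'}\\
&-\delta\log_2\frac{q^2}{q^2-1}.
\end{align*}
By continuity it suffices to show $\Delta>0$ at $\delta=\delta_{q'}$.

For $q<32$, use $\delta_{16}=11/45$, $\delta_{25}=7/72$ and $\delta_{27}=5/26$. Substitution gives the following lower bounds.
\[
\begin{array}{c|cccccccc}
q&16&17&19&23&25&27&29&31\\
q'&16&16&16&16&25&27&27&27\\\hline
\Delta&.26&.22&.14&.0007&.07&.34&.27&.21
\end{array}
\]
In the closest case, $q=23$, the four terms are $0.802353$, $0.533333$, $0.267598$ and $0.000667$ to six decimals.

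For $q\ge32$, let $q'$ be the largest power of $2$ not exceeding $q$. Then $9/31\le\delta_{q'}<1/3$, so
\[
\Delta>H(9/31)-\tfrac{10}{31}-\tfrac{13}{31}-0.001>0.12.
\]

It remains to check that $q'=q$ works when $q>32$ is odd and not prime. Then $q\ge49$ and $p\le\sqrt q$, so $\delta=\delta_q$ satisfies $\delta\le1/4$ and
\[
(q-1)\delta\ge\frac{q-2\sqrt q-1}{\sqrt q+1}>\sqrt q-3.
\]
On $(0,1/4]$ we have $H(\delta)>3.2\delta$ by concavity, and the last term of $\Delta$ is below $0.2\delta$. Hence $(q-1)\Delta>3(\sqrt q-3)-2\log_2q$. This is positive at $q=49$ and increasing from there.
\end{proof}

\textit{Examples.}---Take $q=256$. At $\delta=0.3$, the rates $R_{\rm FLX}$ and $R_{\rm GV}$ are about $0.267$ and $0.290$, while \eqref{eq:main} gives $0.392$. At $\delta=0.4$ they are about $0.067$ and $0.079$, while \eqref{eq:all} gives $0.133$.

For a finite example, take the Hermitian curve $v^{16}+v=x^{17}$ over $\F_{256}$. It has genus $120$ and $4096$ affine rational points. With $y=x^{256}-x$ and $\eta=dy/y$, we have $(\eta)+D=4334P_\infty$. Theorem~\ref{thm:one} with $G=1444P_\infty$ and $w=0$ gives a code
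\[
[[4096,1446,1206]]_{16}.
\]
At this length and distance, $nR_{\rm GV}<800$.

The elliptic curve $v^2+v=x^3+x$ has $25$ points over $\F_{16}$, so $h=25$. Theorem~\ref{thm:two} with $B=0$ gives a nondegenerate code $[[25,0,13]]_{16}$, which is an absolutely maximally entangled state.

For qubits, take $q=2^r$ with $r\ge3$ and split each qudit into $r$ qubits. Theorem~\ref{thm:main} gives explicit binary additive codes of rate
\[
1-\frac2{2^r-1}-2r\delta,\qquad0<\delta<\delta_q/r.
\]
Matsumoto's family from curves over the same field \cite{Mat} has $\frac{10}3r\delta$ in place of $2r\delta$. Both families lie below the binary GV rate.

\textit{Relation to Earlier Work.}---Proposition~\ref{prp:Q} is the known criterion of \cite{GR,Xia}. The contribution here is the choice of $C$ and $\Omega$ and the bounds that follow.

With the Hermitian form, \eqref{eq:G} would read $(q+1)G\le(\eta)+D$. On an optimal tower this allows only $\deg G\le g+o(g)$, which is too small to guarantee any distance. In genus zero, Ball \cite{Ball} proved that Hermitian self-orthogonal generalized Reed--Solomon codes cannot give $d>q+1$. The preprint \cite{MDS} passes this barrier with Reed--Solomon stabilizers. We have seen only excerpts of it, and it may well contain Proposition~\ref{prp:T} for $L=1$, so we claim no priority for that case. For $p=2$, the form \eqref{eq:omega} is the polar form of the classical Gold function $\Tr(\gamma x^3)$. The differential $dy/y$ on an optimal tower was used for quantum codes in \cite{Mat}.

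Using derivatives to enlarge classical algebraic-geometry codes is an idea of Xing \cite{Xing03}. The gain $1+\ell^{-3}$ per coordinate over $\F_\ell$ is due to \cite{Elk,NO,SX}, and was carried to quantum codes with $\ell=q$ in \cite{FLX}. Proposition~\ref{prp:J} is a quotient space version with $\ell=q^2$.

Counting divisor classes to improve classical codes goes back to Vl\u{a}du\c{t} and Xing \cite{Vla,Xing01}. The spaces $M_\alpha(Z)$ are sections of rank-two vector bundles, and classical codes from vector bundles appear in \cite{Sav,Weng}. In Theorem~\ref{thm:two} the determinant of the bundle supplies the symplectic form, so $\alpha$ can be chosen freely without losing self-orthogonality. To our knowledge, Theorems~\ref{thm:two}--\ref{thm:GV} are new.

\textit{Conclusion and Discussion.}---We have constructed QSQCs whose rate is within $2/(q-1)$ of the quantum Singleton line $1-2\delta$ for $\delta<\delta_q$, and within $\theta_q/A(q)$ of it throughout. The first construction is explicit. The second is an existence proof, since $\alpha$ is found by counting. We do not show that the GV rate can be exceeded for $q<16$, and in particular the qubit case remains open. It is also open whether a loss of order $1/q$ is possible for $\delta>\delta_q$.

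\end{document}
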